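\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\adj}{\operatorname{adj}}
\begin{document}

\begin{center}
{\large\bf Huygens' Principle for the Non-Self-Adjoint Scalar Wave Equation on Petrov type I, II, D and III Space-Times}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
Abstract --- We construct Huygens' equations in four dimensions that depend on arbitrary functions. They include equations of each of the Petrov types I, II, D and III that are not equivalent to the conformally invariant wave equation. In particular, the theorem of Anderson, McLenaghan and Sasse on type III is false. Conversely, under a genericity condition on the null geodesics, every Huygens' equation or its adjoint arises locally from the construction.
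\end{quote}
\begin{quote}
R\'esum\'e --- Nous construisons des \'equations de Huygens essentiellement non auto-adjointes, de types de Petrov I, II, D et III, d\'ependant de fonctions arbitraires. Une r\'eciproque est \'etablie sous une hypoth\`ese de g\'en\'ericit\'e.
\end{quote}

\section{Introduction}

Let $V_4$ be a space-time of signature $(+---)$. We study the equation
\begin{equation}\label{eq}
Pu:=g^{ab}\nabla_a\nabla_bu+A^a\partial_au+Cu=0
\end{equation}
with real $C^\infty$ coefficients. Everything is local and takes place in a geodesically convex causal domain.

Equation (\ref{eq}) satisfies {\it Huygens' principle}, or is a {\it Huygens' equation}, if the value of a solution at a point depends only on the Cauchy data arbitrarily near the past null conoid of that point. Equivalently, its fundamental solutions are supported on null conoids. The formal adjoint $P^*$ then has the same property. Hadamard's problem asks for all such equations up to {\it equivalence}, that is, up to changes of coordinates and multiplication of $P$ on either side by nowhere vanishing functions.

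We write $A$ also for the one-form $A_adx^a$. The two-form $dA$ is unchanged by an equivalence, and (\ref{eq}) is {\it essentially non-self-adjoint} where $dA\neq0$. For a Huygens' equation the coefficient $C$ is fixed by the necessary condition \cite{gun88}
\begin{equation}\label{condI}
C=\tfrac12A^a{}_{;a}+\tfrac14A_aA^a+\tfrac16R .
\end{equation}
So a Huygens' equation is equivalent to the conformally invariant equation $g^{ab}\nabla_a\nabla_bu+\frac16Ru=0$ exactly when $dA=0$.

We shall use Hadamard's criterion \cite{fri75,gun88}. Fix a point $y$, let $\Gamma$ be the squared geodesic distance from $y$, and put
\[
T:=2\nabla^a\Gamma\,\nabla_a+\nabla^a\nabla_a\Gamma+A^a\partial_a\Gamma-8 .
\]
Let $U$ be the smooth solution of $TU=0$, $U(y)=1$. Then {\it (\ref{eq}) is a Huygens' equation if and only if, for every $y$, $PU$ vanishes on the null conoid of $y$.}

Hadamard's problem has been studied one Petrov type at a time; see the survey \cite{bel97}. In the conformally flat case (type O) only the ordinary wave equation occurs \cite{mat39,gun88}. G\"unther \cite{gun65} found that the wave equation on a plane wave is a Huygens' equation. By Carminati and McLenaghan \cite{car86} and McLenaghan and Walton \cite{mcl88}, there is no other example of type N. The only further example in the literature known to us is due to Czapor and McLenaghan \cite{cza16}. It is essentially non-self-adjoint and lives on a type D product of two surfaces of constant curvature. We know of no earlier example of type I or II.

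For type III, Anderson, McLenaghan and Sasse \cite{and99}, building on \cite{and96}, state that every Huygens' equation has $dA=0$. Czapor, McLenaghan and Sasse \cite[Theorem 3]{cza99} deduce that there is no Huygens' equation of type III at all. Both statements are false. We shall see that
\begin{equation}\label{counter}
2(x\partial_x+y\partial_y+z\partial_z+1)\partial_tu-(\partial_x+t\partial_z)^2u-\partial_y^2u=0,
\qquad z\neq tx,
\end{equation}
is an essentially non-self-adjoint Huygens' equation of type III. Our proof is direct and uses nothing from those papers. We have not located the faulty step in them, and we do not contradict the theorem of \cite{cza99} on the conformally invariant equation.

In the next section we construct a family that contains (\ref{counter}) and meets every Petrov type. Together with the results quoted for types N and O, it shows that essentially non-self-adjoint Huygens' equations exist precisely on types I, II, D and III. In Section 3 we prove a converse, with no assumption on the Petrov type but with a genericity hypothesis. We have not been able to remove that hypothesis, so Hadamard's problem is not completely solved here.

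Several ideas are borrowed. Superposition of progressing waves is classical, and was applied to plane waves by Ward \cite{war87}. The link between plane waves and curves of Lagrangian planes is developed in \cite{hol26}. The Gaussians below are those of the Weil representation. Our use of a holomorphic function for type I imitates Kerr's theorem \cite{pen86}.

\section{Main Theorem}

Let $\mathcal S$ be the space of real symmetric bilinear forms on $\R^3$, extended bilinearly to $\C^3$. We call an immersion $Q:V_4\to\mathcal S$ {\it admissible} if there is a smooth map $p:V_4\to\C^3$, with $p$ and $\bar p$ linearly independent, such that
\begin{equation}\label{adm}
dQ(p,p)=0 .
\end{equation}
Choose a constant $e\in\R^3$ such that $(p,\bar p,e)$ is a basis, and rescale $p$ so that the determinant of this basis is constant. Put
\[
a=dQ(p,\bar p),\qquad b=dQ(p,e),\qquad c=dQ(e,e).
\]
The forms $a$ and $c$ are real. By (\ref{adm}), and because $Q$ is an immersion, $a,b,\bar b,c$ is a coframe. Hence
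\begin{equation}\label{metric}
g=a\,c-2\,b\,\bar b
\end{equation}
is a Lorentzian metric. Its conformal class does not depend on the choices made, since the cubic form $\det dQ$ is a constant multiple of $a\,g$.

Write $dp=\sigma p+\omega\bar p+\pi e$. The exterior derivative of (\ref{adm}) is $\omega\wedge a+\pi\wedge b=0$. By Cartan's lemma there are complex functions $\alpha,\beta,\gamma$ (unrelated to spin coefficients) with
\begin{equation}\label{abg}
\omega=\alpha a+\beta b,\qquad \pi=\beta a+\gamma b .
\end{equation}
We define
\begin{equation}\label{PQ}
P_Q=g^{ab}\nabla_a\nabla_b+A^a\partial_a,\qquad
A=\beta\bar b+\bar\beta b+\tfrac12(\gamma+\bar\gamma)c .
\end{equation}

\begin{theorem}[Main Theorem]\label{main}
For every admissible immersion $Q$, the equation $P_Qu=0$ satisfies Huygens' principle. It is essentially non-self-adjoint exactly where the Petrov type is I, II, D or III, and each of these types occurs on an open set for some $Q$.

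In particular, let $G^{ij}(t)$ be any smooth symmetric $3\times3$ matrix. In coordinates $(t,n^1,n^2,n^3)$, with $\partial_i=\partial/\partial n^i$,
\begin{equation}\label{explicit}
2(n^i\partial_i+1)\partial_tu-G^{ij}(t)\,\partial_i\partial_ju=0
\end{equation}
is a Huygens' equation wherever $n\ne0$ and $G$ is positive definite on the plane $n^\perp$. It is essentially non-self-adjoint in the following two cases. If $\det G\neq0$, it has type II or D. If $\det G\equiv0$ and the kernel of $G$ is spanned by a vector $k(t)$ with $k\wedge k'\ne0$, it has type III.
\end{theorem}

Equation (\ref{counter}) is the case $G(\xi,\xi)=(\xi_1+t\xi_3)^2+\xi_2^2$, for which $k=(-t,0,1)$.

\medskip
\noindent{\bf Proof}

We first find a family of progressing waves. We then superpose them to verify Hadamard's criterion. Finally we determine the Petrov types.

For a constant vector $\xi\ne0$ in $\R^3$ put $\varphi_\xi=Q(\xi,\xi)$, and let $Y_\xi$ be the gradient of $\varphi_\xi$. Write $\xi=\lambda p+\bar\lambda\bar p+\mu e$, so that
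\[
d\varphi_\xi=2|\lambda|^2a+2\mu(\lambda b+\bar\lambda\bar b)+\mu^2c\neq0 .
\]
The non-zero inner products of the coframe are $\langle a,c\rangle=2$ and $\langle b,\bar b\rangle=-1$. Therefore
\begin{equation}\label{Y}
a(Y_\xi)=2\mu^2,\qquad b(Y_\xi)=-2\mu\bar\lambda,\qquad c(Y_\xi)=4|\lambda|^2,
\end{equation}
and for a second vector $\xi'$,
\begin{equation}\label{pos}
dQ(Y_\xi)(\xi',\xi')=\langle d\varphi_\xi,d\varphi_{\xi'}\rangle=4|\lambda\mu'-\lambda'\mu|^2 .
\end{equation}
Thus $Y_\xi$ is a null gradient, and its integral curves are affinely parametrized null geodesics. The form $dQ(Y_\xi)$ is positive semi-definite. Its kernel contains $\xi$, and equals $\R\xi$ where $\mu\neq0$. By (\ref{Y}), the vectors $Y_\xi$ with $\mu=1$ give all null directions at a point except one.

\begin{lemma}\label{waves}
$P_Q\varphi_\xi=0$ for every $\xi$. Hence $P_Q$ annihilates every entry of $Q$.
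\end{lemma}

By continuity it suffices to work where $\mu\ne0$. The exterior product of the three components of $d(Q\xi)$ is a closed three-form, and its contraction with $Y_\xi$ vanishes. Up to a constant factor it equals
\[
(\bar\lambda a+\mu b)\wedge(\lambda a+\mu\bar b)\wedge(\lambda b+\bar\lambda\bar b+\mu c)
=\tfrac12\mu\;Y_\xi\lrcorner\,(a\wedge b\wedge\bar b\wedge c).
\]
Here the factor $\frac12\mu$ is found by comparing the coefficients of $b\wedge\bar b\wedge c$. So $\mu Y_\xi$ is divergence free, which means that $\nabla^a\nabla_a\varphi_\xi=-Y_\xi(\mu)/\mu$. The $e$-component of $d\xi=0$ is $d\mu=-\lambda\pi-\bar\lambda\bar\pi$. With (\ref{abg}) and (\ref{Y}) this gives
\[
Y_\xi(\mu)/\mu=-2\mu(\lambda\beta+\bar\lambda\bar\beta)+2|\lambda|^2(\gamma+\bar\gamma)=A(Y_\xi),
\]
and the lemma follows.

\begin{lemma}\label{kernel}
Let $L\ne0$ be a linear form on $\R^3$, let $S_0\in\mathcal S$, and put
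\[
F(S)=\frac{\sqrt{\adj S(L,L)}}{\det S},
\]
where $\adj S$ is the adjugate. Then $P_QF(Q-S_0)=0$ wherever the radicand is positive and the denominator is not zero.
\end{lemma}

By Lemma \ref{waves} and the chain rule, the value of $P_QF(Q-S_0)$ at a point is $g^{ab}F''(\partial_aQ,\partial_bQ)$. This is a second-order operator with constant coefficients on $\mathcal S$, applied to $F$. By (\ref{pos}) that operator annihilates each function $S\mapsto e^{-S(\xi,\xi)}$. For positive definite $S$, the integral
\[
\int_{\R^3}|L(\xi)|\,e^{-S(\xi,\xi)}\,d^3\xi
\]
is a constant multiple of $\sqrt{S^{-1}(L,L)/\det S}=F(S)$. So the operator annihilates $F$ for such $S$. After division by the square root this is an identity between rational functions of $S$, and it therefore holds in general. This proves the lemma.

\medskip
Now fix $y\in V_4$ and put $S=Q-Q(y)$. Let $L$ be the linear form with $L(p(y))=0$ and $L(e)=1$. Every null geodesic through $y$, with one exception, is an integral curve $x(s)$ of some $Y_\xi$ with $L(\xi)=1$ and $x(0)=y$. Along it
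\[
S=\int_0^s dQ(Y_\xi)\,ds .
\]
For $s\neq0$ this form is semi-definite with kernel exactly $\R\xi$, by (\ref{pos}). Hence
\[
\det S=0,\qquad \adj S=\nu\,\xi\otimes\xi,\qquad \nu=\adj S(L,L)>0,
\]
and $d\det S=\nu\,d\varphi_\xi\neq0$ at $x(s)$. Thus $\det S$ vanishes simply on the conoid there. It follows that $W:=\Gamma F(S)$ is smooth near $x(s)$, and $P_Q(W/\Gamma)=0$ off the conoid by Lemma \ref{kernel}.

Since $d\Gamma=2s\,d\varphi_\xi$ at $x(s)$, we have $W(x(s))=2s/\sqrt\nu$. The number $\nu$ is a fixed multiple of the determinant of $S$ restricted to $\ker L$. By (\ref{pos}) this restriction is $4s|\lambda'|^2+O(s^2)$. Therefore $\nu=\nu_0s^2+O(s^3)$, with $\nu_0>0$ {\it independent of $\xi$}. So $W$ tends to $\pm2/\sqrt{\nu_0}$ at the vertex, the sign being that of $s$.

From $\nabla^a\Gamma\nabla_a\Gamma=4\Gamma$ we obtain, for any smooth $W$ and $W_1$,
\[
P_Q(W/\Gamma)=\frac{P_QW}{\Gamma}-\frac{TW}{\Gamma^2},
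\]
\[
T(\Gamma W_1)=\Gamma(T+8)W_1,\qquad P_Q(\Gamma W_1)=(T+8)W_1+\Gamma P_QW_1 .
\]
For our $W$ the first identity gives $TW=\Gamma P_QW$. In particular $TW=0$ along each generator. There $T=4s\,d/ds+O(s)$, so a solution is determined by its limit at $s=0$. Hence $W=c_0U+\Gamma W_1$ near $x(s)$, with a constant $c_0\neq0$ and smooth $W_1$. Insert this in $TW=\Gamma P_QW$, divide by $\Gamma$, and restrict to the conoid:
\[
(T+8)W_1=c_0P_QU+(T+8)W_1 .
\]
So $P_QU=0$ on all generators but one, and by continuity on the whole conoid. Huygens' principle follows.

\medskip
The curvature is described by the next lemma, which is proved in the Appendix.

\begin{lemma}\label{curv}
Put $q=Qp$. At each point there is a binary cubic
\[
\K=\kappa_0a^3+3\kappa_1a^2b+3\kappa_2ab^2+\kappa_3b^3
\]
whose value on the tangent of any curve is $\dot q\cdot\ddot p-\dot p\cdot\ddot q$. Rescaling $p$ multiplies this expression by a non-zero factor. The Petrov type is given by the multiplicities of the linear factors of the quartic $a\K$. Moreover, $dA=0$ if and only if $\K$ is a multiple of $a^3$.
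\end{lemma}

The quartic $a\K$ is zero or a fourth power exactly when $\K$ is a multiple of $a^3$. So $dA=0$ exactly on types N and O. It remains to produce the examples.

\medskip
{\bf (i) Type I}

Let $\chi(w_1,w_2)=\frac12(w_1^2+w_2^2)+O(|w|^3)$ be any holomorphic germ, and put $p=(1,i+w_1,w_2)$. For $Q\in\mathcal S$ near $0$, the function $\frac12Q(p,p)-\chi(w)$ has a unique critical point $w(Q)$ near $0$, and it depends smoothly on $Q$. The critical value $\Theta(Q)$ satisfies $d\Theta=\frac12dQ(p,p)$, which maps $\mathcal S$ onto $\C$. Hence $V_4=\{\Theta=0\}$ is a four-dimensional submanifold of $\mathcal S$, and its inclusion is admissible.

On $V_4$ we have $p_1=1$ and $(q_2,q_3)=\nabla\chi$. Therefore $\K=-\chi'''(dw,dw,dw)$. At $Q=0$, with $e=(0,0,1)$, differentiation of $(q_2,q_3)=\nabla\chi$ gives $dw_1=ia/2$ and $dw_2=b$. So $\K$ can be any cubic at that point. If the cubic part of $\chi$ is $w_1^3+w_2^3$, then $a\K$ has four distinct factors. The type is then I on a neighbourhood.

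\medskip
{\bf (ii) Equation (\ref{explicit})}

Let $Q_0'=G$, where a prime now denotes $d/dt$, and put $Q=Q_0(t)+n\otimes n$. This is an immersion, since $dQ$ restricts to $G\,dt$ on $n^\perp$. Choose a complex $p\ne0$ with $n\cdot p=0$ and $G(p,p)=0$. As $G$ is definite on $n^\perp$, the vectors $p$ and $\bar p$ are independent. So $Q$ is admissible.

Here $\varphi_\xi=Q_0(\xi,\xi)+(n\cdot\xi)^2$. Applied to any function $f(\varphi_\xi)$, each of the two terms in (\ref{explicit}) gives
\[
\Bigl(4(n\cdot\xi)^2\frac{d^2f}{d\varphi^2}+2\frac{df}{d\varphi}\Bigr)G(\xi,\xi),
\]
so they cancel. Thus the operator in (\ref{explicit}) has the same null cones as $P_Q$, and it annihilates $1$ and $Q$. It is therefore a non-zero multiple of $P_Q$.

We have $q=Q_0p$. On a curve with $\dot t=1$,
\[
\K=G(p,\ddot p)-G'(p,\dot p)-2G(\dot p,\dot p).
\]
Differentiating $G(p,p)=0$ twice eliminates $\ddot p$:
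\begin{equation}\label{Kexp}
\K=-3G(\dot p,\dot p)-3G'(p,\dot p)-\tfrac12G''(p,p).
\end{equation}
Choose $r\in\C^3$ with $G(p,r)=0$ and $n\cdot r=1$. Since $2G(p,\dot p)=-G'(p,p)$, we have $\dot p\equiv p_*+\tau r$ modulo $p$. Here $p_*\in n^\perp\otimes\C$ depends only on the point, and $\tau=n\cdot\dot p=-\dot n\cdot p$ takes all complex values. Also $a=G(p,\bar p)$ and $b=G(p,e)-(n\cdot e)\tau$, so $\tau$ is an affine coordinate for $b/a$. By (\ref{Kexp}),
\begin{equation}\label{Ktau}
\K=-3G(r,r)\tau^2-3\bigl(2G(p_*,r)+G'(p,r)\bigr)\tau+\text{const}.
\end{equation}
If this polynomial has degree $j$, then $a$ is a factor of $a\K$ of multiplicity exactly $4-j$.

\medskip
{\bf (iii) Types II and D}

In the basis $(p,\bar p,r)$ the determinant of $G$ is $-G(p,\bar p)^2G(r,r)$. So if $\det G\neq0$, then $j=2$ and the type is II or D.

For constant $G$ we have $p_*=0$ and $\K=-3G(r,r)\tau^2$, which is type D. This is the situation of \cite{cza16}, and we do not claim it as new.

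For $G=\operatorname{diag}(1,1,1+t^2)$ at $t=0$ we get $\K=-3G(r,r)\tau^2-p_3^2$. The two roots are distinct when $n$ is off the third axis. The type is II near such a point.

\medskip
{\bf (iv) Type III}

If $\det G\equiv0$, take $r=k/(n\cdot k)$. Differentiating $Gk=0$ shows that the coefficient of $\tau$ in (\ref{Ktau}) is $3G(p,k')/(n\cdot k)$. The form $G$ is definite on $\R^3/\R k$, and $p,\bar p$ span the complexification of this quotient. So the coefficient vanishes only if the real vector $k'$ is a multiple of $k$. When $k\wedge k'\neq0$ we thus have $j=1$, and the type is III. This completes the proof of the Main Theorem. \hfill$\Box$

\medskip
If the kernel is fixed, say $k=(0,0,1)$, use the coordinates $n^1/n^3$, $n^2/n^3$, $v=-1/(2(n^3)^2)$ and the unknown $n^3u$. Then (\ref{explicit}) becomes G\"unther's plane wave equation, with operator $2\partial_t\partial_v-\sum_{i,j\le2}G^{ij}(t)\partial_i\partial_j$.

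\section{Converse Theorem}

Let $\ell$ be a null geodesic. The Jacobi fields orthogonal to $\ell$, modulo those tangent to it, form a four-dimensional symplectic space. The fields that vanish at $x\in\ell$ give a Lagrangian plane $\Lambda_x$ in it. We call $\ell$ {\it generic} if no arc of the curve $x\mapsto\Lambda_x$ lies in an algebraic surface of the three-dimensional variety of Lagrangian planes.

For example, consider (\ref{explicit}). Along a geodesic $Q\xi=\text{const}$ with $n\cdot\xi\ne0$, the plane $\Lambda_x$ is the graph of $Q$ restricted to a complement of $\xi$. This is a dominant rational function of $Q_0(t)$. All these geodesics are therefore generic if the six entries of $Q_0$ are algebraically independent on every interval.

\begin{theorem}\label{converse}
Suppose that (\ref{eq}) satisfies Huygens' principle and that the generic null geodesics are dense among all null geodesics. Then, near each point of a dense open set, (\ref{eq}) is equivalent to $P_Qu=0$ or to $P_Q^*u=0$ for some admissible $Q$. If (\ref{eq}) is the conformally invariant equation, the metric is conformal to a plane wave near each point of a dense open set.
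\end{theorem}

The last assertion is the conjecture of Carminati and McLenaghan \cite{car86} under our genericity hypothesis.

\medskip
\noindent{\bf Proof}

We derive a functional equation along each null geodesic. Its poles determine a connection on the space of null geodesics. This connection turns out to be flat, which yields $Q$.

\medskip
{\bf (i) The functional equation}

Let $\ell$ be generic and $x_0\in\ell$; such points are dense. Take $o\in\ell$ slightly to the past of $x_0$, and a null hypersurface $\Sigma$ through $o$ transversal to $\ell$. Use coordinates $(v,r^1,r^2)$ on $\Sigma$, centred at $o$, with $r$ constant on the generators and $v$ increasing to the future. For $x\notin\Sigma$ near $\ell$, the conoid of $x$ cuts $\Sigma$ near $o$ in a graph $v=S_x(r)$.

A null geodesic near $\ell$ is determined by its point on $\Sigma$ and the two-plane in $\Sigma$ orthogonal to it. This identifies the contact manifold $N$ of these geodesics with an open set of one-jets $(r^i,v,v_i)$, with contact form $\theta=dv-v_i\,dr^i$. The geodesics through $x$ form the one-jet graph of $S_x$, called the {\it sky} of $x$. For $x\in\ell$ its tangent plane at $\ell$ is
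\[
\Lambda_x=\{(\eta,H_x\eta):\eta\in\R^2\},\qquad H_x=S_x''(0).
\]
The derivative $\dot H_x$ along $\ell$ is definite.

By an equivalence we arrange that $A(\partial_v)=0$ on $\Sigma$. Take $y\in\ell$ to the past of $\Sigma$, and $x$ to the future of $\Sigma$, near $\ell$ and inside the conoid of $y$. Let $u$ be the forward fundamental solution of $P$ with pole $y$, and $u^*$ the backward fundamental solution of $P^*$ with pole $x$. Both are supported on their conoids, which meet transversally. So the current $u^*\nabla u-u\nabla u^*+uu^*A$ is divergence free and compactly supported, and its flux through $\Sigma$ is zero.

Each fundamental solution has the form $U\delta(\Gamma)/2\pi$. Its dependence on $A$ is the factor $\exp(-\frac12\int A)$ in $U$. The flux condition thus reads
\begin{equation}\label{flux}
\int f_xf_y\,e^{B_x-B_y}\,\delta'(S_x-S_y)\,d^2r=0 .
\end{equation}
Here the positive functions $f_x(r)$ and $f_y(r)$ depend only on the metric. The function $B_x(r)$ is $-\frac12\int A$, taken along the null geodesic from the point $(S_x(r),r)$ of $\Sigma$ to $x$.

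Let $x$ tend to a point of $\ell$. In the limit $S_x-S_y$ has a non-degenerate maximum at $r=0$, with Hessian $K=H_x-H_y$. Choose Morse coordinates $\hat r$, in which $S_x-S_y=\text{const}-|\hat r|^2$. The limit of (\ref{flux}) is
\begin{equation}\label{morse}
\Delta_{\hat r}\bigl(\varrho\,e^{B_x-B_y}\bigr)(0)=0,\qquad
\varrho=f_xf_y\,|\partial r/\partial\hat r| .
\end{equation}
This says that the second term of the Laplace expansion with phase $S_x-S_y$ vanishes. Put $M=(S_x-S_y)'''(0)$, and let $K^{ij}$ be the inverse of $K$. The standard formula for that term \cite[Theorem 7.7.5]{hor83} gives
\begin{equation}\label{func}
M_{ijk}M_{lmn}\Bigl(\tfrac1{12}K^{il}K^{jm}K^{kn}+\tfrac18K^{ij}K^{kl}K^{mn}\Bigr)+\cdots=0 .
\end{equation}
The omitted terms have degree at most two in $K^{ij}$. Their coefficients are polynomials in finitely many derivatives at $r=0$ of $S_x,\log f_x,B_x$ and of the same functions for $y$. Let $j(x)$ denote the list of these derivatives for $x$, including $H_x$ and $S_x'''(0)$.

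\medskip
{\bf (ii) The third derivatives}

We claim that there is a cubic form $F_\ell$ on $\R^4$ such that
\begin{equation}\label{cubic}
S_x'''(0)(\eta,\eta,\eta)=F_\ell(\eta,H_x\eta)
\end{equation}
for all $x\in\ell$ to the future of $\Sigma$.

Every arc of $\ell$ contains a subarc whose image under $j$ has irreducible complex Zariski closure. Indeed, any subarc with minimal closure has this property. Choose such arcs to the future and to the past of $\Sigma$, with closures $Z$ and $Z'$. By genericity, $H$ maps each of them dominantly to the space of symmetric $2\times2$ matrices.

After multiplication by $(\det K)^3$, equation (\ref{func}) is polynomial, so it holds on $Z\times Z'$. Suppose $K$ has rank one, with kernel spanned by $\eta$. Then $\adj K$ is a non-zero multiple of $\eta\otimes\eta$, the omitted terms drop out, and we are left with $M(\eta,\eta,\eta)=0$.

For general $(\eta,\zeta)\in\C^4$, the matrix $H$ takes infinitely many values on the fibre $\{H\eta=\zeta\}$ of each of $Z$ and $Z'$. The difference of two distinct such values has rank one and kernel $\C\eta$. Hence $S'''(\eta,\eta,\eta)$ is one and the same constant on both fibres. Call it $F_\ell(\eta,\zeta)$. This function has a constructible graph, so it is rational. It is homogeneous of degree three, and it restricts to a polynomial on a general Lagrangian plane.

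Write $F_\ell$ in lowest terms, and view Lagrangian planes as lines in $\C\mathrm P^3$. These lines form a three-dimensional family, while those meeting a given curve form a family of dimension two. So a general one misses the common zeros of the numerator and the denominator. If the denominator were not constant, $F_\ell$ would have a pole on that line. Thus $F_\ell$ is a polynomial.

Since $F_\ell$ is determined by $Z'$ alone, (\ref{cubic}) holds with the same $F_\ell$ on a dense set of arcs. By continuity it holds as claimed.

By genericity, finitely many of the linear equations (\ref{cubic}) determine $F_\ell$. In particular it is real. The same equations define a cubic form $F$ on the contact planes of $N$, smooth near $\ell$. The identity (\ref{cubic}) holds for $F$ at every generic geodesic. By density it holds at all geodesics near $\ell$, for all their points near $x_0$.

\medskip
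{\bf (iii) Flatness}

Let $\nabla^0$ be the connection on $N$ for which $\partial/\partial r^i+v_i\partial_v$, $\partial/\partial v_i$ and $\partial_v$ are parallel. Polarize $F$ and define $\nabla=\nabla^0+\Pi$, where
\[
d\theta(X_3,\Pi(X_1,X_2))=-F(X_1,X_2,X_3)
\]
on the contact planes. The tensor $\Pi$ takes values in those planes and vanishes when either argument is $\partial_v$. Then $\nabla\theta=0$ and $\nabla d\theta=0$, and the torsion is a multiple of $d\theta\otimes\partial_v$. So $\nabla$ represents a contact projective structure with zero contact torsion, in the sense of Fox \cite{fox05}.

We use the following result from \cite{fox05}. {\it In dimension at least five, such a structure is locally isomorphic to the standard one on projective space if its contact projective Weyl tensor vanishes.} That tensor is the totally trace-free part of the curvature tensor
\[
d\theta(R(X_1,X_2)X_3,X_4)
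\]
on the contact planes.

The second fundamental form of the sky of $x$ with respect to $\nabla^0$ is $S_x'''$. By (\ref{cubic}), the skies are totally geodesic for $\nabla$. So the curvature tensor above vanishes when all four arguments lie in one $\Lambda_x$. At a generic geodesic it therefore vanishes on every Lagrangian plane. The trace terms contain a factor $d\theta$, so the Weyl tensor vanishes on every Lagrangian plane too.

The trace-free tensors are generated, under the symplectic group, by highest weight vectors lying in a tensor power of a Lagrangian plane \cite[Chapter VI]{wey46}. A trace-free tensor that vanishes on all Lagrangian planes is therefore zero. By density the Weyl tensor vanishes near $\ell$, and the structure is flat.

\medskip
{\bf (iv) The immersion}

The skies are now open pieces of Legendrian planes in $\R\mathrm P^5$. In suitable new jet coordinates on $N$ they are the one-jet graphs of quadratic polynomials
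\[
v=Q(x)(\xi,\xi),\qquad \xi=(1,r^1,r^2).
\]
The pairs $(x,r)$ parametrize an open set of null directions, and the contact form pulls back to $dQ(\xi,\xi)$. On the other hand, the contact form of the space of null geodesics pulls back to a non-zero multiple of the null covector itself. Hence, at each $x$ near $x_0$, the covectors $dQ(\xi,\xi)$ are null and sweep out an open set of null directions.

Their components in a null tetrad are four linearly independent quadratic forms $E_1,E_2,E_3,\bar E_3$ in $\xi$. Here $E_1,E_2$ are real and $E_1E_2=E_3\bar E_3$. Unique factorization gives $E_3=l_1l_2$ with $l_1,l_2$ linear. By independence and reality, $E_1$ and $E_2$ are multiples of $l_1\bar l_1$ and $l_2\bar l_2$, in some order.

All four forms vanish at the vector $p$ defined by $l_1(p)=\bar l_2(p)=0$. If $p$ were a multiple of a real vector, they would be four independent quadratic forms in two variables, which is impossible. So $p$ and $\bar p$ are independent, and locally $p$ can be chosen smoothly. Thus $Q$ is an admissible immersion. The metric (\ref{metric}) has the same null cones as the given one, and after an equivalence we may assume that the two are equal.

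\medskip
{\bf (v) The first-order term}

Return to the coordinates of (i). Equation (\ref{morse}) holds for $P$ and for $P^*$, that is, with both signs of $B_x-B_y$. Normalize this function to vanish at $r=0$ and add the two equations. We find that
\[
K^{ij}\,\partial_i(B_x-B_y)\,\partial_j(B_x-B_y)
\]
at $r=0$ depends only on the metric. By the Main Theorem it takes the same value for $P_Q$. Let $A_Q$ be the one-form of $P_Q$, normalized on $\Sigma$ as $A$ was. Put $A^\pm=A\pm A_Q$, and let $m^\pm_x$ be the gradient at $r=0$ of the corresponding $B_x$. Then
\[
K^{-1}(m_x^+-m_y^+,\;m_x^--m_y^-)=0 .
\]

Form irreducible closures $Z,Z'$ as in (ii), now for the list $(H,m^+,m^-)$. Mark quantities on $Z'$ with a prime. Where $H-H'$ has rank one and kernel $\C\eta$, we get
\[
\bigl((m^+-m'^+)\cdot\eta\bigr)\bigl((m^--m'^-)\cdot\eta\bigr)=0 .
\]
Choose such a pair of smooth points at which $H$ and $H'$ are submersions. Near this pair the rank one locus is a connected complex manifold, so one factor vanishes identically on it. Say it is the first.

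Then, on an open subset of $Z$ and for an open set of $\eta$, the form $dm^+\cdot\eta$ vanishes on the kernel of $dH\,\eta$. It follows that $dm^+$ depends linearly on $dH$. It also follows that $dm^+$ is parallel to $\eta^\perp$ when $dH=\eta^\perp\otimes\eta^\perp$. Hence $dm^+=dH\,w$ for some vector function $w$. The exterior derivative of this relation is
\[
dH_{11}\wedge dw_1+dH_{12}\wedge dw_2=0,\qquad dH_{12}\wedge dw_1+dH_{22}\wedge dw_2=0,
\]
which forces $dw=0$. So $m^+=Hw+w_0$ on all of $Z$, with constant $w$ and $w_0$.

Let $J$ be the Jacobi field $(\eta,H_x\eta)$, which vanishes at $x$. The first variation formula gives
\[
2m_x^+\cdot\eta=\int_o^xdA^+(\dot\ell,J)\,ds+A^+(J(o)).
\]
Consequently there is a constant linear form $\Phi$ on the contact plane such that
\[
\Phi_x:=\int_o^xdA^+(\dot\ell,\cdot)\,ds-\Phi
\]
vanishes on $\Lambda_x$ along our arc. Its derivative $\dot\Phi_x(J)=dA^+(\dot\ell,J(x))$ vanishes on $\Lambda_x$ as well. Differentiating $\Phi_x(\eta,H_x\eta)=0$ gives $\Phi_x(0,\dot H_x\eta)=0$. As $\dot H_x$ is invertible, $\Phi_x=0$. Therefore $dA^+(\dot\ell,\cdot)$ vanishes on $\dot\ell^\perp$ along the arc, so it is a null or zero covector.

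By density, at each point near $x_0$, the product of the squared lengths of $dA^+(X,\cdot)$ and $dA^-(X,\cdot)$ vanishes for an open set of null vectors $X$. Both factors are polynomial in $X$, so one of them vanishes on the whole null cone. The corresponding two-form is then zero at that point.

Thus $dA=\pm dA_Q$, with a locally constant sign, on a dense open set. There an equivalence makes $A=\pm A_Q$, and (\ref{condI}) shows that $P$ becomes $P_Q$ or $P_Q^*$.

Finally, suppose $dA=0$. By the Main Theorem the type is N or O. Type O cannot hold on an open set, because in flat space the curve $x\mapsto\Lambda_x$ is a conic. On type N, the conformally invariant equation satisfies Huygens' principle only if the metric is conformal to a plane wave \cite{car86}. \hfill$\Box$

\section*{Appendix}

Here we prove Lemma \ref{curv}.

\subsection*{Structure equations}

Since $\det(p,\bar p,e)$ is constant, $\bar\sigma=-\sigma$. From $d^2Q=0$ and $d^2p=0$ we get
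\[
da=\pi\wedge\bar b+\bar\pi\wedge b,\qquad
db=\sigma\wedge b+\omega\wedge\bar b+\pi\wedge c,\qquad dc=0,
\]
\[
d\sigma=\omega\wedge\bar\omega,\qquad d\omega=2\sigma\wedge\omega,\qquad
d\pi=\sigma\wedge\pi+\omega\wedge\bar\pi .
\]
Define
\begin{align*}
D\alpha&=d\alpha-2\alpha\sigma-2\alpha\beta\bar b-\beta^2c,\\
D\beta&=d\beta-\beta\sigma+\alpha\bar\pi-(\alpha\gamma+\beta^2)\bar b-\beta\gamma c,\\
D\gamma&=d\gamma+2\beta\bar\pi-2\beta\gamma\bar b-\gamma^2c .
\end{align*}
The exterior derivatives of (\ref{abg}) are
\[
D\alpha\wedge a+D\beta\wedge b=0,\qquad D\beta\wedge a+D\gamma\wedge b=0.
\]
By Cartan's lemma,
\[
D\alpha=\kappa_0a+\kappa_1b,\qquad D\beta=\kappa_1a+\kappa_2b,\qquad D\gamma=\kappa_2a+\kappa_3b .
\]
This defines $\K=a^2D\alpha+2ab\,D\beta+b^2D\gamma$.

Evaluate all one-forms on the tangent of a curve. We have
\[
\dot q\cdot\ddot p-\dot p\cdot\ddot q=\dot Q(p,\ddot p)-\ddot Q(p,\dot p)-2\dot Q(\dot p,\dot p),
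\]
where
\begin{align*}
\dot Q(p,\ddot p)&=a\dot\omega+b(\dot\pi+\sigma\pi+\omega\bar\pi),\\
\ddot Q(p,\dot p)&=-2\sigma(\omega a+\pi b)+\omega(\dot a-\pi\bar b-\bar\pi b)
+\pi(\dot b-\sigma b-\omega\bar b-\pi c),\\
\dot Q(\dot p,\dot p)&=2\sigma(\omega a+\pi b)+2\omega\pi\bar b+\pi^2c .
\end{align*}
The total is
\[
\dot\alpha a^2+2\dot\beta ab+\dot\gamma b^2-2\sigma\omega a+2\omega\bar\pi b-2\omega\pi\bar b-\pi^2c=\K .
\]
Both $p\cdot\dot q-q\cdot\dot p=\dot Q(p,p)$ and its derivative vanish. Hence multiplying $p$ by a function multiplies $\dot q\cdot\ddot p-\dot p\cdot\ddot q$ by the square of that function.

\subsection*{Weyl spinor}

One of the two families of complex totally null planes is given by
\[
\vartheta_1:=b+za=0,\qquad \vartheta_2:=c+2z\bar b=0,\qquad z\in\C\cup\{\infty\}.
\]
We use a standard fact from twistor theory \cite{pen76,ahs78}. On the bundle of these planes, the Levi-Civita connection provides a form $\vartheta=dz+\cdots$ such that $d\vartheta_1$ and $d\vartheta_2$ vanish modulo $\vartheta_1,\vartheta_2,\vartheta$. Modulo the same forms, $d\vartheta$ is a non-zero multiple of $\Psi(z)\,a\wedge\bar b$, with a factor independent of $z$. Here $\Psi(z)$ is the Weyl spinor (or its conjugate) contracted four times with the spinor $(1,z)$.

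Put $h=\alpha-2\beta z+\gamma z^2$. Modulo $\vartheta_1$ and $\vartheta_2$ we have
\[
\omega\equiv(\alpha-z\beta)a,\qquad \pi\equiv(\beta-z\gamma)a,\qquad
d\bar b\equiv-(\sigma+z\bar\pi)\wedge\bar b .
\]
In the last relation we used $\bar\omega\wedge a=-\bar\pi\wedge\bar b$. It follows that $d\vartheta_1\equiv\vartheta\wedge a$ and $d\vartheta_2\equiv2\vartheta\wedge\bar b$, where
\[
\vartheta=dz-z\sigma-z^2\bar\pi-h\bar b .
\]
These two congruences identify $\vartheta$ with the connection form, modulo $\vartheta_1,\vartheta_2$.

Let $h_z=\partial h/\partial z$, and let $d_xh$ be the differential of $h$ at fixed $z$. Then
\[
d\vartheta=-dz\wedge(\sigma+2z\bar\pi+h_z\bar b)-(z\,d\sigma+z^2d\bar\pi)-h\,d\bar b-d_xh\wedge\bar b .
\]
Modulo $\vartheta_1,\vartheta_2,\vartheta$, the first three terms are, in order,
\begin{gather*}
-z^2\sigma\wedge\bar\pi+(h-zh_z)\sigma\wedge\bar b+(2zh-z^2h_z)\bar\pi\wedge\bar b,\\
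z^2\sigma\wedge\bar\pi-zh\,\bar\pi\wedge\bar b,\qquad\qquad
h(\sigma+z\bar\pi)\wedge\bar b .
\end{gather*}
Since $2h-zh_z=2(\alpha-z\beta)$, we obtain
\begin{align*}
d\vartheta&\equiv-(D\alpha-2zD\beta+z^2D\gamma)\wedge\bar b\\
&\equiv-(\kappa_0-3\kappa_1z+3\kappa_2z^2-\kappa_3z^3)\,a\wedge\bar b .
\end{align*}
So $\Psi(z)$ is a non-zero multiple of the value of the quartic $a\K$ at $(a,b)=(1,-z)$. This proves the assertion on the Petrov type.

\subsection*{Maxwell field}

We continue to work modulo $\vartheta_1$ and $\vartheta_2$. First,
\begin{align*}
d(\beta\bar b+\tfrac12\gamma c)&\equiv\bigl(D\beta-zD\gamma-(\alpha-z\beta)\bar\pi\bigr)\wedge\bar b\\
&\equiv\bigl(\kappa_1-2\kappa_2z+\kappa_3z^2-\bar\beta(\alpha-z\beta)\bigr)\,a\wedge\bar b .
\end{align*}
For the conjugate half of $A$, the conjugates of the formulae for $D\beta$ and $D\gamma$ give
\begin{align*}
d(\bar\beta b)&\equiv\bigl(z\bar\kappa_2-2z^2\bar\beta\bar\gamma+\bar\beta(\alpha-z\beta)-2z\bar\beta(\beta-z\gamma)\bigr)\,a\wedge\bar b,\\
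d(\tfrac12\bar\gamma c)&\equiv\bigl(-z\bar\kappa_2+2z^2\bar\beta\bar\gamma+2z\bar\beta(\beta-z\gamma)\bigr)\,a\wedge\bar b .
\end{align*}
Adding the three expressions, we find
\[
dA\equiv(\kappa_1-2\kappa_2z+\kappa_3z^2)\,a\wedge\bar b .
\]
A real two-form that vanishes on all planes of one family is zero. Hence $dA=0$ if and only if $\kappa_1=\kappa_2=\kappa_3=0$. This completes the proof of Lemma \ref{curv}. \hfill$\Box$

\end{document}
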